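\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\RP}{\ensuremath{\mathcal{RP}}}
\renewcommand{\P}{\ensuremath{\mathcal{P}}}
\newcommand{\FPT}{\ensuremath{\mathcal{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathcal{W}[1]}}
\newcommand{\lv}{\mathrm{lv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\title{The Grundy Number: \\ Nearly Optimal Hardness Results via Half Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximability of the Grundy number $\Gamma(G)$, the largest number of colors that the First-Fit algorithm uses on a graph $G$ over all orderings of its vertices. As far as we know, the strongest earlier inapproximability result, due to Kortsarz (2007), excludes only some constant ratio $c>1$.

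We prove that for every $\eps>0$ it is $\NP$-hard to approximate $\Gamma(G)$ within a factor of $n^{1-\eps}$, even on bipartite graphs with $n$ vertices. Under the Exponential Time Hypothesis the factor improves to $n/(\log n)^{3+\eps}$, while a ratio of $n$ is trivial. The reduction is deterministic and does not use the PCP theorem. Its main gadget is the half graph, an example of the bipartite half-covers that Alon et al.\ introduced in their work on multitasking capacity and connected matchings.

Finally, we rule out every fixed-parameter approximation: with $t$ as the parameter, it is $\Wone$-hard to distinguish bipartite graphs with $\Gamma(G)\leq t$ from those with $\Gamma(G)\geq n^{1-\eps}$.
\end{abstract}

\section{Introduction}

First-Fit is the simplest algorithm for coloring a graph. It receives the vertices one at a time, and gives each of them the least positive integer not yet used on a neighbor. It is the default rule for assigning channels, time slots or memory to conflicting requests that arrive on-line. The number of colors it uses depends heavily on the order of arrival. Some order always yields an optimal coloring, yet even a bipartite graph on $n$ vertices may receive $n/2$ colors. When the conflict graph is known and the order is not, the relevant quantity is the following one, which goes back to~\cite{Gru39,CS79}.

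\begin{definition}
A \emph{Grundy coloring} of a graph $G$ with $t$ colors is a partition of its vertices into nonempty independent sets $I_1,\dots,I_t$ such that, for all $i<j$, every vertex of $I_j$ has a neighbor in $I_i$. The \emph{Grundy number} $\Gamma(G)$ is the largest $t$ for which such a coloring exists.
\end{definition}

The Grundy colorings are exactly the possible outputs of First-Fit, so $\Gamma(G)$ is the worst-case cost of First-Fit on $G$.

The complexity of computing $\Gamma(G)$ exactly has been studied in depth. The problem takes linear time on trees~\cite{HHB82} and is $\NP$-hard on bipartite graphs~\cite{HS13}. One can decide whether $\Gamma(G)\geq t$ in time $n^{O(2^t)}$~\cite{Zak06}, and Aboulker, Bonnet, Kim and Sikora~\cite{ABKS23} proved that this problem is $\Wone$-hard with respect to $t$. See~\cite{BFKS18,BKL22} for exponential-time algorithms and structural parameters.

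Much less is known about approximation. Any run of First-Fit is an $n$-approximation. Better ratios are available for sparse graphs, since $d$-degenerate graphs have Grundy number $O(d\log n)$~\cite{Ira94}. On the negative side, Kortsarz~\cite{Kor07} showed that there is a constant $c>1$ such that no $c$-approximation exists unless $\NP\subseteq\RP$. We know of no improvement on this bound, which leaves the following question wide open.

\begin{question}\label{q:poly}
What is the best ratio within which $\Gamma(G)$ can be approximated in polynomial time? Is it constant, or at least $n^{1-\eps}$ for some $\eps>0$?
\end{question}

One might settle for much less, namely for a way to tell graphs on which First-Fit is always good from graphs on which it can be very bad. The hardness of the exact problem~\cite{ABKS23} does not exclude this.

\begin{question}\label{q:fpt}
Are there computable functions $f,g$ such that $\Gamma(G)\leq t$ can be distinguished from $\Gamma(G)\geq f(t)$ in time $g(t)\cdot n^{O(1)}$?
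\end{question}

We show that, under standard assumptions, the trivial ratio is essentially the best possible in Question~\ref{q:poly}, and the answer to Question~\ref{q:fpt} is negative.

\subsection{Our results}

In Section~\ref{sec:poly} we prove that it is $\NP$-hard to distinguish $\Gamma(G)\leq n^{\eps}$ from $\Gamma(G)\geq n^{1-\eps}$. Assuming the Exponential Time Hypothesis (ETH), we also show that no polynomial time algorithm beats the trivial ratio by a factor of $(\log n)^{3+\eps}$. This determines the approximability of the Grundy number up to a polylogarithmic factor.

In Section~\ref{sec:fpt} we show that for suitable instances of the same construction, the Grundy number in the NO case is bounded by a function of the parameter alone. This excludes fixed-parameter approximation with any guarantee.

All the graphs we construct are bipartite. Thus the hardness does not come from the chromatic number: an optimal coloring is easy to find, and what is hard to estimate is how far First-Fit can stray from it. Table~\ref{tbl} lists the results.

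\begin{table}[h]
\centering
\begin{tabular}{||c c c c||}
\hline
Running time & Assumption & Excluded guarantee & Reference \\
\hline\hline
polynomial & $\NP\not\subseteq\RP$ & some constant ratio & \cite{Kor07} \\
\hline
polynomial & $\P\neq\NP$ & ratio $n^{1-\eps}$ & Theorem~\ref{thm:np} \\
\hline
polynomial & ETH & ratio $n/(\log n)^{3+\eps}$ & Theorem~\ref{thm:eth} \\
\hline
$g(t)\cdot n^{O(1)}$ & $\FPT\neq\Wone$ & $t$ versus $\max\{f(t),n^{1-\eps}\}$ & Theorem~\ref{thm:fpt} \\
\hline
\end{tabular}
\caption{Inapproximability of the Grundy number. Here $\eps>0$ is any constant and $f,g$ are any computable functions. The last three rows hold for bipartite graphs.}
\label{tbl}
\end{table}

\subsection{Our techniques}

\paragraph{Half-covers.}
Alon, Cohen, Griffiths, Manurangsi, Reichman, Shinkar, Wagner and Yu~\cite{ACG20} proved that connected matchings are hard to approximate within $n^{1-\eps}$. Their key observation is that two pairs $(u_i,v_i)$ and $(u_j,v_j)$ need only \emph{one} of the edges $u_iv_j$ and $u_jv_i$ in order to touch. Keeping one edge of the two preserves the intended solutions, whichever edge is kept, and a good choice destroys the unintended ones. They call the resulting graph a bipartite half-cover, and they choose it at random.

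A similar phenomenon occurs for color classes. We place a half-cover on every arc of a small digraph, and show that every directed cycle then yields many colors, for any choice of the half-cover. Further edges forbid certain pairs of nodes from being used together, as in the forbidden pairs problem of Gabow, Maheshwari and Osterweil~\cite{GMO76}. This makes it $\NP$-hard to decide whether a usable cycle exists.

\paragraph{Bounding the Grundy number.}
For the NO case we use the transitive half-cover, also known as the half graph. The closest earlier work is that of Aboulker et al.~\cite{ABKS23}, who built their $\Wone$-hardness reduction from half graphs. They bound the Grundy number of a path of half graphs by an exponential function of its length, and point out that a cycle of half graphs has unbounded Grundy number. We need a polynomial bound, and we need it for a branching structure that contains exponentially many paths. We obtain it by showing that each color class contains a path whose two endpoints identify the class. The bound does not depend on the size of the half-covers, so enlarging them creates the gap. For Question~\ref{q:fpt} we instead follow a monotone sequence of vertices once around the digraph, and read off a solution from a color that survives the trip.

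\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and logarithms are to base $2$. An algorithm approximates $\Gamma$ within a factor $\rho(n)$ if on every $n$-vertex graph $G$ it returns a number between $\Gamma(G)/\rho(n)$ and $\Gamma(G)$. If $G'$ is an induced subgraph of $G$ then $\Gamma(G)\geq\Gamma(G')$, because First-Fit can be given the vertices of $G'$ first.

By the sparsification lemma~\cite{IPZ01}, ETH implies that satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{o(M)}$. In the Multicolored Clique problem we are given a graph whose vertices are partitioned into sets $V_1,\dots,V_\ell$, and we ask for a clique with one vertex in each set. This problem is $\Wone$-hard with respect to $\ell$~\cite{FHRV09}. We treat both problems through the following common form.

\begin{definition}
An \emph{inequality system} $\Phi$ has variables $X_1,\dots,X_m$, where $m\geq2$, with nonempty finite domains $D_1,\dots,D_m$. Each of its constraints has the form $\phi(X_p)\geq\psi(X_q)$, where $p\neq q$ and the functions $\phi:D_p\to\mathbb{Z}$ and $\psi:D_q\to\mathbb{Z}$ are given by tables. We let $d_p$ be the number of constraints involving $X_p$, and put $\|\Phi\|=\sum_p|D_p|(d_p+1)$.
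\end{definition}

\begin{fact}\label{fact:systems}
The following can be transformed in polynomial time into an inequality system $\Phi$ that is satisfiable if and only if the original instance is a YES instance.
\begin{enumerate}
\item A 3-CNF formula with $M$ clauses. Here $\|\Phi\|=O(M)$.
\item A Multicolored Clique instance with $\ell\geq2$ sets. Here $m=\ell+\binom{\ell}{2}$ and $d_p\leq2\ell$ for all $p$.
\end{enumerate}
\end{fact}

\begin{proof}
An equation $\phi(X_p)=\psi(X_q)$ is a pair of constraints. For a formula, take a variable with domain $\{0,1\}$ for each Boolean variable that occurs in it, and for each clause take a variable ranging over its at most $7$ satisfying assignments. For each occurrence of a Boolean variable in a clause, add an equation saying that the two agree.

For Multicolored Clique, identify the vertices with integers. We may assume that every two sets are joined by an edge. Take a variable with domain $V_i$ for each $i$, and for each $i<j$ take a variable ranging over the edges between $V_i$ and $V_j$. Add two equations saying that the ends of this edge are the vertices selected in $V_i$ and $V_j$.
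\end{proof}

\section{Hardness results for polynomial time approximation}\label{sec:poly}

The goal of this section is to prove the following two theorems.

\begin{theorem}\label{thm:np}
For every $\eps\in(0,1/2)$ it is $\NP$-hard to distinguish $n$-vertex bipartite graphs with $\Gamma(G)\geq n^{1-\eps}$ from those with $\Gamma(G)\leq n^{\eps}$. Consequently, for every $\eps>0$ it is $\NP$-hard to approximate $\Gamma$ within a factor of $n^{1-\eps}$ on bipartite graphs.
\end{theorem}

\begin{theorem}\label{thm:eth}
Assume ETH. For every $\eps>0$, no polynomial time algorithm approximates $\Gamma$ within a factor of $n/(\log n)^{3+\eps}$ on all sufficiently large $n$-vertex bipartite graphs.
\end{theorem}

The standard bipartite graph with large Grundy number has vertices $u_1,\dots,u_k,v_1,\dots,v_k$ and edges $u_iv_j$ for all $i\neq j$; its color classes are the pairs $\{u_i,v_i\}$. It is tempting to build a reduction from copies of this graph, so that the $i$th color class consists of the $i$th vertices of a set of copies that encodes a solution. This fails at once, since a single copy already gives $k$ colors, whether or not a solution exists.

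We therefore keep only one of the edges $u_iv_j$ and $u_jv_i$. The pair $\{u_i,v_i\}$ then dominates only one of $u_j$ and $v_j$, and the other must be dominated through a neighboring copy. The hope is that a large Grundy coloring has to pass this obligation around a whole cycle of copies.

\begin{definition}[\cite{ACG20}]
A bipartite graph $H$ with sides $\{u_1,\dots,u_k\}$ and $\{v_1,\dots,v_k\}$ is a \emph{half-cover of $K_k$} if $u_iv_i\notin E(H)$ for all $i$, and for all $i\neq j$ at least one of $u_iv_j$ and $u_jv_i$ is in $E(H)$.
\end{definition}

We write $H_k$ for the \emph{transitive} half-cover, in which $u_iv_j$ is an edge if and only if $i<j$.

\subsection{The reduction}

Let $\Phi$ be an inequality system. We first define a \emph{template} $T$, which is a digraph together with a symmetric \emph{conflict} relation. We call its vertices \emph{nodes}, and write $a\to b$ for an arc. Indices of variables are taken modulo $m$.

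For each $p$ there is a node $z_p$, called a \emph{junction}. Put $s_p=4d_p+3$. For each value $v\in D_p$ there is a \emph{track}, consisting of the nodes $(p,v,1),\dots,(p,v,s_p)$, with arcs
\[
z_p\to(p,v,1)\to(p,v,2)\to\cdots\to(p,v,s_p)\to z_{p+1}.
\]
Number the constraints involving $X_p$ from $1$ to $d_p$. Suppose that $\phi(X_p)\geq\psi(X_q)$ is constraint number $\alpha$ of $X_p$ and number $\beta$ of $X_q$. For all $v\in D_p$ and $w\in D_q$ we \emph{mark} the nodes $(p,v,4\alpha)$ and $(q,w,4\beta+1)$, and we declare them to be in conflict if $\phi(v)<\psi(w)$.

Let $N$ be the number of nodes, so that $N\leq4\|\Phi\|$. The following properties are immediate from the construction.

\begin{enumerate}
\item[(T1)] Every track node has exactly one in-neighbor and one out-neighbor.
\item[(T2)] Only marked nodes have conflicts, and each is marked for a single constraint. The first and last nodes of a track are unmarked. Every arc has an end that is an unmarked track node.
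\item[(T3)] Suppose that a conflict-free set of nodes contains, for every $p$, all the marked nodes on the track of some value $v_p\in D_p$. Then $(v_1,\dots,v_m)$ satisfies $\Phi$.
\end{enumerate}

A directed cycle of $T$ consists of all the junctions and one track for each variable. Hence $T$ has a conflict-free directed cycle if and only if $\Phi$ is satisfiable.

\begin{definition}
Let $H$ be a half-cover of $K_k$. The graph $T\circ H$ has a vertex $(a,i)$ for every node $a$ and every $i\in[k]$. It has two kinds of edges:
\begin{enumerate}
\item for every arc $a\to b$, the vertices $(a,i)$ and $(b,j)$ are adjacent whenever $u_iv_j\in E(H)$;
\item for every two nodes $a,b$ in conflict, $(a,i)$ and $(b,j)$ are adjacent for all $i,j\in[k]$.
\end{enumerate}
We say that $x=(a,i)$ lies \emph{at} the node $a$, and that its \emph{level} is $\lv(x)=i$.
\end{definition}

The graph $T\circ H$ has $Nk$ vertices. It is bipartite: give the junctions parity $0$, and give $(p,v,e)$ the parity of $e$. Since $s_p$ is odd, every arc and every conflict joins nodes of opposite parity.

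\begin{claim}\label{claim:yes}
If $\Phi$ is satisfiable, then $\Gamma(T\circ H)\geq k$ for every half-cover $H$ of $K_k$.
\end{claim}

\begin{claim}\label{claim:no}
If $\Phi$ is unsatisfiable, then $\Gamma(T\circ H_k)\leq N^2$ for every $k$.
\end{claim}

We first deduce the theorems from these claims. In both proofs we turn a 3-CNF formula with $M$ clauses into a system $\Phi$ by Fact~\ref{fact:systems}, so that $N=O(M)$, and we output $G=T\circ H_k$, which has $n=Nk$ vertices.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Take $k=N^{\lceil2/\eps\rceil}$. Then $G$ can be built in polynomial time, and $N^2\leq n^{\eps}$. If the formula is satisfiable, then $\Gamma(G)\geq k=n/N\geq n^{1-\eps}$. Otherwise $\Gamma(G)\leq N^2\leq n^{\eps}$. The second assertion follows by applying the first with $\eps/3$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Let $\gamma=(3+\eps/2)/(3+\eps)<1$, and take $k=2^{\lceil M^\gamma\rceil}$. For large $M$ we have $(\log n)^{3+\eps}\geq M^{3+\eps/2}>N^3$, and therefore
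\[
\frac{n}{(\log n)^{3+\eps}}<\frac{n}{N^3}=\frac{k}{N^2}.
\]
An algorithm with this ratio thus distinguishes $\Gamma(G)\geq k$ from $\Gamma(G)\leq N^2$. It decides the formula in time $n^{O(1)}=2^{O(M^\gamma)}$, contradicting ETH.
\end{proof}

\subsection{Proofs of Claims~\ref{claim:yes} and~\ref{claim:no}}

\begin{proof}[Proof of Claim~\ref{claim:yes}]
Let $C$ be the node set of a conflict-free directed cycle, and put $I_i=C\times\{i\}$ for $i\in[k]$. Each $I_i$ is independent, because $C$ has no conflicts and $u_iv_i\notin E(H)$.

Let $i\neq j$ and $(b,j)\in I_j$, and let $a\to b\to c$ be consecutive nodes on the cycle. If $u_iv_j\in E(H)$, then $(b,j)$ is adjacent to $(a,i)$. Otherwise $u_jv_i\in E(H)$, and $(b,j)$ is adjacent to $(c,i)$. In both cases $(b,j)$ has a neighbor in $I_i$. So $I_1,\dots,I_k$ is a Grundy coloring of an induced subgraph of $T\circ H$.
\end{proof}

From now on $G=T\circ H_k$. Thus for an arc $a\to b$, the vertices $(a,i)$ and $(b,j)$ are adjacent exactly when $i<j$. For an independent set $I$ of $G$, let $U(I)$ be the set of nodes at which $I$ has a vertex. Note that $U(I)$ is conflict-free.

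\begin{definition}
Let $I$ be an independent set of $G$, and let $x=(b,j)$ be a vertex. We say that $I$ \emph{supports $x$ from behind} if it contains a vertex $(a,i)$ with $a\to b$ and $i<j$. It \emph{supports $x$ from ahead} if it contains a vertex $(c,i)$ with $b\to c$ and $i>j$.
\end{definition}

\begin{lemma}\label{lem:support}
Let $I$ be an independent set of $G$, and let $x$ be a vertex at a node $b$.
\begin{enumerate}
\item[(a)] If $a\to a'$ and $(a,i),(a',i')\in I$, then $i\geq i'$.
\item[(b)] Suppose that $x$ has a neighbor in $I$, and that $b$ is unmarked or $b\in U(I)$. Then $I$ supports $x$ from behind or from ahead.
\item[(c)] Let $x'\in I$ also lie at $b$. If $I$ supports $x$ from behind, then $\lv(x)>\lv(x')$. If $I$ supports $x$ from ahead, then $\lv(x)<\lv(x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that the two vertices are not adjacent. In (b), no node of $U(I)$ is in conflict with $b$, so the edge between $x$ and $I$ comes from an arc. For (c), let $y\in I$ be the supporting vertex. By (a) we have $\lv(x')\leq\lv(y)<\lv(x)$ in the first case, and $\lv(x)<\lv(y)\leq\lv(x')$ in the second.
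\end{proof}

The next lemma says that support from ahead propagates along the arcs, even where the template branches.

\begin{lemma}\label{lem:propagate}
Let $I$ and $J$ be independent sets of $G$ such that every vertex of $J$ has a neighbor in $I$. Let $x,y\in J$ lie at nodes $a$ and $b$ respectively, where $a\to b$. If $I$ supports $x$ from ahead, then it supports $y$ from ahead.
\end{lemma}

\begin{proof}
Let $x'\in I$ be a vertex at an out-neighbor of $a$ with $\lv(x')>\lv(x)$. Applying Lemma~\ref{lem:support}(a) to $J$ gives $\lv(y)\leq\lv(x)<\lv(x')$.

Suppose first that $a$ is a track node. Its only out-neighbor is $b$, so $x'$ lies at $b$ and $b\in U(I)$. Since $\lv(y)<\lv(x')$, Lemma~\ref{lem:support}(c) shows that $I$ does not support $y$ from behind. By Lemma~\ref{lem:support}(b), it supports $y$ from ahead.

Now suppose that $a$ is a junction. Then $b$ is the first node of a track, so it is unmarked and its only in-neighbor is $a$. If $I$ supported $y$ from behind, it would contain a vertex $(a,i)$ with $i<\lv(y)<\lv(x')$. This vertex would be adjacent to $x'\in I$, which is impossible. Again Lemma~\ref{lem:support}(b) shows that $I$ supports $y$ from ahead.
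\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:no}]
Fix a Grundy coloring of $G$, and let $I$ be a color class. The set $U(I)$ is conflict-free and $\Phi$ is unsatisfiable, so $U(I)$ induces an acyclic subdigraph of $T$. Choose a longest directed path $P_I$ in this subdigraph, possibly a single node. By acyclicity, its first node has no in-neighbor in $U(I)$, and its last node has no out-neighbor in $U(I)$.

We show that the ordered pair of endpoints of $P_I$ determines $I$, which bounds the number of classes by $N^2$. Suppose that $I$ precedes $J$ in the coloring, and that $P_I$ and $P_J$ both start at $a$ and end at $b$. Choose a vertex of $J$ at each node of $P_J$. The first of them lies at $a$, which belongs to $U(I)$ and has no in-neighbor in $U(I)$. By Lemma~\ref{lem:support}(b), $I$ supports this vertex from ahead. Applying Lemma~\ref{lem:propagate} along $P_J$, we find that $I$ also supports the last chosen vertex from ahead. Hence $b$ has an out-neighbor in $U(I)$, a contradiction.
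\end{proof}

\section{Hardness results for fixed-parameter approximation}\label{sec:fpt}

We now answer Question~\ref{q:fpt}.

\begin{theorem}\label{thm:fpt}
Let $\eps\in(0,1)$, and let $f$ be a computable function with $f(t)>t$ for all $t$. Given an $n$-vertex bipartite graph $G$ and a parameter $t$, it is $\Wone$-hard to distinguish $\Gamma(G)\leq t$ from $\Gamma(G)\geq\max\{f(t),n^{1-\eps}\}$.
\end{theorem}

For each fixed $t$ this problem can be solved in polynomial time~\cite{Zak06}, so one cannot expect $\NP$-hardness for constant $t$.

Claim~\ref{claim:no} is too weak for this purpose, since $N$ grows with the domains of the variables. We replace it with a bound that does not depend on the domains. Put
\[
s=\max_p s_p\qquad\text{and}\qquad R=2^m(2s+3).
\]

\begin{lemma}\label{lem:param}
If $\Phi$ is unsatisfiable, then $\Gamma(T\circ H_k)\leq2R^2+3$ for every $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
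Turn an instance of Multicolored Clique with $\ell$ sets into a system $\Phi$ by Fact~\ref{fact:systems}. Then $m=\ell+\binom\ell2$ and $s\leq8\ell+3$, so the number $t=2R^2+3$ is bounded by a computable function of $\ell$. Take $k=\max\{f(t),N^{\lceil1/\eps\rceil}\}$ and $G=T\circ H_k$. This is a fixed-parameter reduction, and $N\leq n^\eps$ gives $k=n/N\geq n^{1-\eps}$. If the clique exists, then $\Gamma(G)\geq k$ by Claim~\ref{claim:yes}. If not, then $\Gamma(G)\leq t$ by Lemma~\ref{lem:param}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:param}}

Fix a Grundy coloring of $G=T\circ H_k$ with at least $2R^2+4$ colors. We will show that $\Phi$ is satisfiable.

A \emph{chain of length $r$ at a node $a$} is a sequence of vertices $x_1,\dots,x_r$ at $a$ whose colors strictly increase. The chain is \emph{ascending} if the levels strictly increase, and \emph{descending} if they strictly decrease. We first find a long chain of one of these kinds, and then move it around the template.

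\begin{claim}\label{claim:start}
There is an ascending or a descending chain of length $R$.
\end{claim}

\begin{proof}
Let $c$ be the largest color of a vertex at an unmarked track node. We claim that the color $c+4$ is not used. By (T2), an edge between two vertices of color greater than $c$ comes from a conflict, and any connected subgraph formed by such edges belongs to a single constraint $\phi(X_p)\geq\psi(X_q)$. Call a vertex of this subgraph \emph{left} if it lies on a track of $X_p$, and \emph{right} otherwise. Extend $\phi$ to left vertices and $\psi$ to right vertices through the values of their tracks. A left vertex $x$ and a right vertex $y$ are then adjacent exactly when $\phi(x)<\psi(y)$.

A vertex of color $c+4$ has a neighbor of color $c+3$, and each of these two has a neighbor of color $c+2$. This gives a left vertex $x$ and a right vertex $y$, both of color $c+2$. They in turn have neighbors of color $c+1$, namely a right vertex $y'$ adjacent to $x$ and a left vertex $x'$ adjacent to $y$. Vertices of equal color are not adjacent, so
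\[
\phi(x)<\psi(y')\leq\phi(x')<\psi(y)\leq\phi(x),
\]
a contradiction.

It follows that $c\geq2R^2+1$. A vertex of color $c$ at an unmarked track node has neighbors of at least $2R^2$ different colors, and by (T1) they all lie at two nodes. One of these nodes therefore carries a chain of length $R^2$. The levels in this chain are distinct, and by the Erd\H{o}s--Szekeres theorem~\cite{ES35} any $R^2$ distinct numbers contain a monotone subsequence of length $R$.
\end{proof}

Reversing all arcs of $T$ and replacing each level $i$ by $k+1-i$ leaves the graph $G$ unchanged, and exchanges ascending and descending chains. It also preserves the arrangement of the template into junctions and tracks, and properties (T1)--(T3), which is all that we use below. We may therefore assume that the chain is ascending.

\begin{claim}\label{claim:track}
Let $x_1,\dots,x_r$ be an ascending chain at a node $a$, where $r\geq2$. For every $h<r$ there is a vertex $y_h$ of the same color as $x_h$, at an in-neighbor of $a$, such that
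\[
\lv(x_h)\leq\lv(y_h)<\lv(x_{h+1}).
\]
In particular, if $a$ is a track node, then $y_1,\dots,y_{r-1}$ is an ascending chain at its unique in-neighbor.
\end{claim}

\begin{proof}
Let $I$ be the color class of $x_h$. The vertex $x_{h+1}$ has a neighbor in $I$, and $a\in U(I)$. Since $\lv(x_{h+1})>\lv(x_h)$, parts (b) and (c) of Lemma~\ref{lem:support} show that $I$ supports $x_{h+1}$ from behind. Let $y_h$ be the supporting vertex. Then $\lv(y_h)<\lv(x_{h+1})$, and $\lv(x_h)\leq\lv(y_h)$ by Lemma~\ref{lem:support}(a).
\end{proof}

At a junction the vertices $y_h$ may lie on different tracks. Picking the most popular track would lose a factor of the domain size. The next claim loses only a factor of two.

\begin{claim}\label{claim:junction}
Let $x_1,\dots,x_r$ be an ascending chain at the junction $z_{p+1}$, where $r\geq3$. Then for some $v\in D_p$ there is an ascending chain of length at least $(r-2)/2$ at $(p,v,s_p)$ or at $(p,v,s_p-1)$, all of whose colors occur in the original chain.
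\end{claim}

\begin{proof}
Let $J_h$ be the color class of $x_h$, and take $y_1,\dots,y_{r-1}$ from Claim~\ref{claim:track}. The vertex $y_{r-1}$ lies at a node $a=(p,v,s_p)$ for some $v$. Let $b=(p,v,s_p-1)$, so that $b\to a\to z_{p+1}$. We first prove the following statement.
\begin{quote}
$(*)$\quad If $h<i\leq r-1$ and $w\in J_i$ lies at $a$, then $J_h$ supports $w$ from behind.
\end{quote}
Since $a$ is unmarked, it suffices by Lemma~\ref{lem:support}(b) to exclude support from ahead. Such support would give a vertex $x'\in J_h$ at $z_{p+1}$ with $\lv(w)<\lv(x')$. Applying Lemma~\ref{lem:support}(a) to the pair $y_h,x'$ in $J_h$ and to the pair $w,x_i$ in $J_i$, we would get
\[
\lv(w)<\lv(x')\leq\lv(y_h)<\lv(x_{h+1})\leq\lv(x_i)\leq\lv(w).
\]
This contradiction proves $(*)$. Taking $w=y_{r-1}$ shows that $b\in U(J_h)$ for every $h\leq r-2$.

Let $A$ be the set of indices $h\in[r-2]$ with $a\in U(J_h)$, and let $B=[r-2]\setminus A$. For $h\in A$ choose $w_h\in J_h$ at $a$, and for $h\in B$ choose $w_h\in J_h$ at $b$. If $h<i$ both belong to $A$, then $J_h$ supports $w_i$ from behind by $(*)$. If $h<i$ both belong to $B$, then $J_h$ cannot support $w_i$ from ahead, because the only out-neighbor of $b$ is $a\notin U(J_h)$. As $b\in U(J_h)$, Lemma~\ref{lem:support}(b) again gives support from behind.

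In both cases $\lv(w_i)>\lv(w_h)$ by Lemma~\ref{lem:support}(c). Hence $(w_h)_{h\in A}$ and $(w_h)_{h\in B}$ are ascending chains, and one of them has length at least $(r-2)/2$.
\end{proof}

We can now complete the proof. Start from the ascending chain of length $R$, and apply Claim~\ref{claim:track} at most $s$ times to reach an ascending chain at a junction, of length $r_0\geq R-s$.

We then perform $m$ rounds. A round starts with an ascending chain of length $r_i$ at a junction $z_{p+1}$. We apply Claim~\ref{claim:junction}, which selects a value $v_p\in D_p$, and then apply Claim~\ref{claim:track} at most $s$ times to move back along the track of $v_p$ to $z_p$. The resulting chain has length $r_{i+1}\geq(r_i-2)/2-s$. Equivalently,
\[
r_{i+1}+2s+2\geq\tfrac12\,(r_i+2s+2),
\]
and so $r_i\geq R/2^i-(2s+2)$. This gives $r_i\geq2s+4$ for $i<m$, so the chains are long enough for every step, and it gives $r_m\geq1$.

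Let $I$ be the color class of a vertex in the final chain. No step introduces a new color, so $I$ meets every chain in the process. The $m$ rounds visit each variable once. Hence, for every $p$, the set $U(I)$ contains all nodes on the track of $v_p$ except possibly the last one, and that node is unmarked. Since $U(I)$ is conflict-free, (T3) shows that $(v_1,\dots,v_m)$ satisfies $\Phi$. This proves Lemma~\ref{lem:param}. \qed

\section{Conclusion and future directions}

We have shown that the worst-case behavior of First-Fit on a given graph admits essentially no nontrivial estimate, either in polynomial or in fixed-parameter time, even when the graph is bipartite. Half-covers play the role that they play for connected matchings: they keep every intended solution and leave enough freedom to exclude the others. For the Grundy number a transitive choice does this, and no randomness is needed.

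Several questions remain.

\begin{itemize}
\item Theorem~\ref{thm:eth} leaves room for a ratio of $n/\log n$. Is there a polynomial time algorithm with ratio $o(n)$?
\item The bound of Lemma~\ref{lem:param} is exponential in the number of variables. Does distinguishing $\Gamma(G)\leq t$ from $\Gamma(G)\geq n^{1-\eps}$ require time $n^{2^{\Omega(t)}}$ under ETH?
\item Our construction depends on large half graphs. How well can $\Gamma$ be approximated on bipartite graphs that exclude a fixed half graph as an induced subgraph?
\end{itemize}

\end{document}
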